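\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\problem}{\textnormal{\textsc{Planar Degree Realization}}}
\newcommand{\NT}{\mathrm{NTIME}_1(m^2)}
\title{Potentially planar degree sequences:\\ a quadratic reduction and the optimal time exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hakimi's problem is to decide whether a list of $n$ integers is the degree sequence of a simple planar graph. Zhang and Tian recently solved it in time $2^{O(\sqrt n)}$ and proved it NP-complete, by a reduction whose size bound has exponent above $83$. We reduce CNF formulas of $L$ bits to graphic lists of length $n=O(L^2)$, with minimum degree at least three and sum $6n-12$. The exponent two is optimal unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Under the Satisfiability Hypothesis, the square root in the running time cannot be replaced by a smaller power. Length $L^{2+o(1)}$ suffices when the yes-instances must have stacked realizations. We also prove an unconditional equivalence. For each $\alpha>0$, the problem is solvable in time $2^{n^{\alpha+o(1)}}$ if and only if nondeterministic one-tape Turing machines running in quadratic time $t$ can be simulated in deterministic time $2^{t^{\alpha+o(1)}}$.
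\end{abstract}

\section{Introduction}
A list of nonnegative integers is \emph{potentially planar}, or \emph{planaric}, if some simple planar graph has these degrees. The recognition problem, \problem, goes back to a question of Hakimi from 1963~\cite[Appendix~IV, Problem~35]{bm}. Call a list of length $n\ge4$ \emph{admissible} if its entries lie between $3$ and $n-1$ and sum to $6n-12$. Its planar realizations are triangulations of the sphere. With exponents for multiplicities, both $(4^6)$ and $(5^3,3^3)$ are admissible, and only the first is planaric. To \emph{stack} a vertex in a face is to join it to the three corners, and the \emph{stacked} triangulations are those that arise from $K_4$ in this way.

Schmeichel and Hakimi~\cite{sh} gave necessary conditions for planarity, and Bar-Noy et al.~\cite{bn} showed that sparse graphic lists are planaric. Zhang and Tian~\cite[Theorems~1.1 and~1.2]{zt} proved NP-completeness on admissible lists, with stacked realizations for the yes-instances. They also gave a $2^{O(\sqrt n)}$-time algorithm (throughout, we omit the time needed to read the list). Their reduction turns a unary \textsc{3-Partition} instance of size $s$ into a list of length $O(s^{83.42})$, so the lower bound it yields is far from this running time. We make the reduction quadratic.

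\begin{theorem}\label{th:hard}
A CNF formula of bit length $L$ can be transformed in polynomial time into an admissible list of length $O(L^2)$ that is planaric if and only if the formula is satisfiable. If length $L^2\,2^{O(\sqrt{\log L})}$ is allowed, every satisfiable formula can be given a list with a stacked realization. In both cases all outputs are graphic and have $3$-connected realizations.
\end{theorem}

The Exponential Time Hypothesis has been refuted~\cite{openai,anthropic}. The older \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{sth} remains open~\cite{mit}. It states that CNF satisfiability has no $O(2^{L^{1-\varepsilon}})$-time algorithm for any $\varepsilon>0$.

\begin{corollary}\label{cor:tight}
Fix $\varepsilon>0$.
\begin{enumerate}
\item Under SH, \problem\ has no $2^{O(n^{1/2-\varepsilon})}$-time algorithm. This holds even for admissible lists promised to have either a stacked realization or no planar one.
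\item Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, no polynomial-time many-one reduction from CNF satisfiability to \problem\ produces lists of length $O(L^{2-\varepsilon})$.
\end{enumerate}
\end{corollary}

What is the right exponent if SH fails? Let $\NT$ be the class of binary languages accepted by nondeterministic one-tape Turing machines that halt within $O(m^2)$ steps on inputs of length $m$. Up to logarithmic factors, \problem\ is complete for this class, with one list entry for each step.

\begin{theorem}\label{th:complete}
The following polynomial-time many-one reductions exist.
\begin{enumerate}
\item Every language in $\NT$ reduces to \problem, with words of length $m$ mapped to admissible lists of length $O(m^2)$.
\item \problem\ reduces to a fixed language in $\NT$, with lists of length $n$ mapped to words of length $\sqrt n\,(\log n)^{O(1)}$.
\end{enumerate}
Hence, for every $\alpha>0$, \problem\ is decidable in time $2^{n^{\alpha+o(1)}}$ if and only if every language in $\NT$ is decidable in time $2^{m^{2\alpha+o(1)}}$.
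\end{theorem}

The classical bound for $\NT$ is $2^{O(m)}$~\cite{hu,paterson}, and it is still the bound quoted alongside the recent speed-up for multitape machines~\cite{ss}. By part~1, any $2^{o(\sqrt n)}$-time algorithm for degree lists would improve it to $2^{o(m)}$.

An admissible list has only $O(\sqrt n)$ distinct values. A quadratic reduction therefore cannot identify every working vertex by its degree, as the prescribed edges of~\cite{zt} require. We use a bounded number of the degree layers of~\cite{zt} to force matchings between whole classes of vertices (Section~\ref{sec:matchings}). A computation is drawn as a spiral with one vertex of large degree for each input bit (Section~\ref{sec:machines}), and matchings force this spiral (Section~\ref{sec:forcing}). Section~\ref{sec:converse} proves the converse reduction. The stacked lists come from a separate construction in Appendix~\ref{app:stacked}.

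\section{Encoding matchings by degrees}\label{sec:matchings}
Every admissible list is graphic, as observed in~\cite[Section~4]{zt2}. The bound $n-1$ gives the first two Erd\H{o}s--Gallai inequalities, and for $k\ge3$ the $k$th has slack at least $(k-3)(k-4)\ge0$. By Rao and Rao~\cite{rr}, a graphic list of length $n$, minimum degree at least three and sum $2e$ has a $3$-connected realization if $e\ge2n-2$ and its two largest entries sum to at most $e-n+4$. For $e=3n-6$ the last bound is $2n-2$. Thus the final assertion of Theorem~\ref{th:hard} holds for all admissible lists.

A triangulation \emph{of} a list has the positions of the list as its vertices. We use the following result of Zhang and Tian.

\begin{lemma}[{\cite[Lemma~4.2]{zt}}]\label{lem:round}
Let $\pi$ be admissible of length $N$, and let $U$ be a set of $3u$ positions. Form $\pi'$ by changing each entry $\pi_v$ to $2\pi_v-\mathbf1_{v\in U}$ and appending $2N-4-u$ threes. The planar realizations of $\pi'$ are exactly the graphs obtained as follows. Take a triangulation of $\pi$ with $u$ vertex-disjoint faces covering $U$, and stack the new positions, in any order, one in each remaining face.
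\end{lemma}

We call this operation a \emph{round}, and a \emph{full round} when $U=\emptyset$. It at most triples the length. It also preserves admissibility, since $2N-2<3N-4-u$.

A \emph{constraint} $A\to B$ consists of disjoint sets of positions with $|A|\le|B|$. A triangulation satisfies it if the vertices of $A$ can be given distinct neighbours in $B$. The next proof adapts the edge markers of~\cite[Lemma~4.3]{zt}.

\begin{lemma}\label{lem:match}
Fix $k$. From an admissible list $q$ of length $N$ and $k$ constraints one can compute in polynomial time an admissible list $d$ of length at most $3^{6k}N$. It is planaric if and only if some triangulation of $q$ satisfies the constraints. If a stacked triangulation does so, then $d$ has a stacked realization.
\end{lemma}
\begin{proof}
Two rounds force a given set $W$ of $2u$ positions to span a perfect matching. Make a full round, choose a set $X$ of $u$ new positions, and make a round with $U=W\cup X$. The set $X$ is independent. So each of the $u$ faces covering $U$ has one corner in $X$ and an edge inside $W$, and these edges match $W$. Conversely, disjoint edges lie on distinct faces. Given a perfect matching of $W$, we can therefore stack a position of $X$ beside each of its edges.

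To impose $A\to B$, first make two full rounds. The vertices of the second round are independent. Each has exactly two original neighbours, which are adjacent, and each original edge carries two such vertices. Choose disjoint sets $M,M'$ of second-round positions, of sizes $|A|$ and $|B|-|A|$. Use four more rounds to force perfect matchings on $A\cup M$ and on $B\cup M\cup M'$.

By independence, these matchings pair $M$ with $A$ and $M\cup M'$ with $B$. The two partners of a vertex in $M$ are adjacent, so $A\to B$ holds. Conversely, suppose $A$ is matched into $B$. Let each vertex of $B$ select its matching edge, or any incident original edge if it is unmatched. No edge is selected more than twice, so we can place $M$ and $M'$ over the selected edges.

Rounds only stack vertices and never change the edges between older positions. We may thus treat the constraints one after another.
\end{proof}

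\section{Computations as triangulations}\label{sec:machines}
\subsection{Writing a word as a multiset}
A \emph{sweeping machine} has a finite nondeterministic control and a word over a finite alphabet, initially one fixed letter. In a sweep it cuts the word from left to right into factors of one to four letters, and replaces each by one to four letters as its control permits. It notices the end of the word and keeps its state between sweeps. A run is \emph{successful} if it stops in an accepting state with a word
\[
 \mathtt{bb}\,\mathtt a^{\ell_1}\,\mathtt{bb}\,\mathtt a^{\ell_2}\cdots\mathtt{bb}\,\mathtt a^{\ell_k}\,\mathtt{bb},\qquad k,\ell_1,\dots,\ell_k\ge1 .
\]
Its \emph{output} is then the multiset $\{\ell_1,\dots,\ell_k\}$, and its \emph{cost} is the total length of all its words. For a binary word $x=x_0\cdots x_{m-1}$ with $m\ge1$, put $r=\lceil\log_2m\rceil$ and
\[
 K(x)=\{\,2(2^r+i)+x_i:0\le i<m\,\}.
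\]
The sum of this multiset is $O(m^2)$.

\begin{lemma}\label{lem:sweep}
For every nondeterministic one-tape machine $M$ there is a sweeping machine that has a run with output $K(x)$ exactly when $M$ accepts $x$. If $M$ accepts $x$ in $t$ steps, some such run has cost $O(t+m^2)$.
\end{lemma}
\begin{proof}
\emph{Guessing an accepted word.}
At a constant factor in time, we may assume that the tape is one-way infinite, the head moves at every step, and $M$ starts and accepts on cell $0$. We use crossing sequences~\cite{hennie}. The \emph{history} of a cell lists the crossings of its two boundaries in time order, each with its side and state. Given the initial symbol of the cell, a finite automaton can check that a history obeys the transitions of $M$. For cell $0$ it also checks the start and the acceptance. For other cells it checks that a nonempty history first enters from the left and finally leaves to the left. Then $M$ accepts $x$ exactly when, for some $s\ge m-1$, cells $0,\dots,s$ have valid histories that agree on common boundaries and never cross the two outer ones.

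Process the cells from right to left, keeping a sentinel as the first letter of the word. Given the crossings at the right boundary of a cell, insert letters to obtain a valid history. Then delete the old crossings, leaving those at the left boundary. At a guessed moment, pass from blank cells to input cells. From then on guess the bit in each cell and insert it just after the sentinel.

This produces words $w_0,\dots,w_h$, where $w_0$ is the sentinel and $w_h$ is the sentinel followed by a word that $M$ accepts. Apart from relabelling, each step makes only insertions or only deletions, under finite-state control. For an accepting run on $x$ with $t$ steps, their total length is $W=O(t+m^2)$, because only $O(m)$ of the words contain stored bits.

\emph{Spreading out the changes.}
One step may insert or delete many consecutive letters, so we add padding. Cut $w_{j-1}$ and $w_j$ just before each letter that survives the step. This gives pairs of corresponding pieces $u,v$, one of which is a single letter. Assign nonnegative reals $\alpha,\beta$ to all letter occurrences, with $\alpha=0$ on $w_h$ and $\beta=0$ on $w_0$, so that their sums over corresponding pieces satisfy
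\[
 \alpha(u)=\tfrac12\bigl(|v|+\alpha(v)\bigr),\qquad
 \beta(v)=\tfrac12\bigl(|u|+\beta(u)\bigr).
\]
Here $\alpha$ is defined backwards and $\beta$ forwards, dividing evenly within a piece. Summing the equations shows that each has total at most $W$. Moreover,
\[
 |u|+\alpha(u)+\beta(u)=\alpha(u)+2\beta(v),\qquad
 |v|+\alpha(v)+\beta(v)=2\alpha(u)+\beta(v),
\]
and these differ by a factor of at most two.

Follow each letter $c$ by $\lfloor\alpha(c)+\beta(c)\rfloor$ padding letters. The padded lengths of $u$ and $v$ then differ by a factor of at most four. They can thus be cut into equally many factors of one to four letters. The control sees the surviving letter in the first factor and then checks the inserted or deleted letters as they pass, ignoring padding. Each step is now one sweep. Repeated doubling creates the initial padding, and repeated halving erases the final padding. The cost so far is $O(W+m\log W)=O(t+m^2)$.

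\emph{Producing the output.}
Erase the sentinel and put a block $\mathtt a^{\ell_i}$ with $\ell_i=1$ after the $i$th stored bit. A \emph{doubling sweep} guesses bits $\gamma_i$ and changes each $\ell_i$ to $2\ell_i+\gamma_i$. A flag on the $i$th stored bit records whether $\ell_{i-1}=\ell_i$. While the flag is set, the control requires $\gamma_{i-1}\le\gamma_i$. The block lengths therefore stay nondecreasing. After any number of these sweeps, make a last one in which $\gamma_i$ is the stored bit. Replace the stored bits by $\mathtt{bb}$, append $\mathtt{bb}$ and accept.

The output $K(x)$ can be reached in $r+1$ doubling sweeps, whose costs form a geometric series of sum $O(m2^r)=O(m^2)$. Conversely, in any run with this output the blocks list $K(x)$ in increasing order. Their parities show that the stored word was $x$.
\end{proof}

\subsection{The spiral of a run}
We implement a sweeping machine with a finite control and one queue. A \emph{step} either appends a letter or deletes the first letter. The queue starts with the marker $\$\$\$$. The first six steps copy it, alternately appending and deleting, and the seventh appends the initial letter. To perform a sweep, copy the marker in the same way. Then, for each factor, append the replacement and delete the factor. The first letter deleted after a sweep must be $\$$, which verifies that the sweep was complete.

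After acceptance make two further sweeps. The first checks the form of the word. It copies each $\mathtt b$, and for each block it appends one new letter $*$ and deletes the whole block. The second replaces the letters one at a time by $\mathtt b$. Finally, repeatedly append one $\mathtt b$ and delete two letters, entering the final state after any such triple of steps. A queue run is \emph{successful} if it never has fewer than three letters and ends in the final state with exactly three. These runs correspond to the successful runs of the sweeping machine, and their length is linear in the cost.

The planarity of one-queue layouts is well known~\cite{hr}. We need the following triangulated form. Let $v_1,\dots,v_N$ be the letter occurrences of a successful queue run in order of arrival. Join $v_i$ to $v_{i+1}$ by a \emph{track edge}. For each queue content $v_i\cdots v_j$ that occurs, add a \emph{rung} $v_iv_j$. Begin with the \emph{root face} $v_1v_2v_3$. An appending step adds the face $v_iv_jv_{j+1}$, and a deleting step adds $v_iv_{i+1}v_j$. The faces drawn so far always form a disk whose boundary is the current queue closed by its rung. We finish with the \emph{last face} $v_{N-2}v_{N-1}v_N$. Since $j-i\ge2$ and $i+j$ increases, the result is a simple triangulation, the \emph{spiral} of the run.

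Mark each vertex with its letter. Mark each edge with its kind, direct it towards the larger index, and write the current state on each rung. Mark each face as root or last, or with the transition performed. The rungs before and after a step are the \emph{entry} and \emph{exit} of its face. The root face has only an exit and the last face only an entry. The \emph{star} of a vertex is the cycle of its incident faces, with all marks on these faces and on their sides and corners.

Call the vertices marked $*$ \emph{hubs}. The hub replacing $\mathtt a^\ell$ is adjacent to its two track neighbours, the block, the $\mathtt b$ after the block, and two letters of the next sweep. Its degree is $\ell+5$. The separators $\mathtt{bb}$ ensure that hubs have disjoint closed neighbourhoods. Any other letter is last during at most four deletions and first during at most four appending steps, so its degree is at most $12$. The stars of $v_1,v_2,v_3$ are the same in every spiral. They have degrees $3,4,5$ and involve only $v_1,\dots,v_6$, none of which is a hub.

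As in encodings of machines by Wang tiles~\cite{berger}, local conditions recover the run.

\begin{lemma}\label{lem:spiral}
Let $S$ be a marked triangulation with a root face and no two adjacent hubs. Suppose that the star of every other vertex occurs in some spiral of the machine, and that each hub is deleted by at most one face. Then $S$ is the spiral of a successful run.
\end{lemma}
\begin{proof}
Every edge has an end that is not a hub, so its two faces look as they do in a spiral. In particular, each rung is the exit of one face and the entry of the other. A track edge leaving a hub lies in a face that deletes this hub. Hence every vertex has at most one outgoing track edge. Let $v_1$ be the first corner of the root face, and let $v_{i+1}$ be the track successor of $v_i$.

Start in the root face and leave each face through its exit. The root has no entry and each later face has just one, so no face is visited twice. The walk therefore ends in a last face. By induction each rung crossed is $v_iv_j$ with $j\ge i+2$, where an appending face raises $j$ and a deleting face raises $i$. The case $j=i+1$ cannot arise, since $v_iv_{i+1}$ is a track edge and $S$ is simple. By the marks, the states and the words $v_i\cdots v_j$ follow the transitions of the machine.

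At the last face the state is final and $v_j=v_{i+2}$. The star of this vertex has no outgoing track edge. So the sequence $v_1,v_2,\dots$ stops there, has no repetition, and $j=i+2$. The walk is a successful run and the visited faces form its spiral. Each of their sides lies in two visited faces, so they are all the faces of $S$.
\end{proof}

\section{Forcing a spiral by degrees}\label{sec:forcing}
\begin{proposition}\label{prop:force}
Fix a sweeping machine that has a successful run. Given a multiset $K$ of positive integers and an integer $t\ge6+\sum_{\ell\in K}\ell$, one can compute in time polynomial in $t$ an admissible list of length $O(t)$ with the following properties. It is planaric if some run with output $K$ has a spiral on at most $t$ vertices. If it is planaric, then some run has output $K$.
\end{proposition}

The reduction knows neither the degrees of the spiral nor how often each star occurs. We attach a reservoir that compensates for both.

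\subsection{Labels and a reservoir}
In a spiral, give every hub the \emph{name} $*$. Give the other vertices names from a fixed finite set, so that the vertices in the star of any non-hub have distinct names. Greedy colouring does this because non-hubs have degree at most $12$. We always use the same six names for $v_1,\dots,v_6$.

The \emph{label} of a non-hub vertex is its star with all names. The label of a non-root face consists of the marks on it and on its sides and corners, with the names of its corners. Only finitely many labels occur over all spirals and namings, and this finite set is built into the reduction. The three fixed labels of $v_1,v_2,v_3$ are the \emph{root labels}. The faces around a non-hub have distinct labels.

A \emph{switch} of type $(i,j)$ consists of faces $abc,abd$ with $\deg c=i$ and $\deg d=j$, in which a vertex is then stacked in $abc$. \emph{Throwing} the switch moves this vertex to $abd$. In the degree multiset this replaces $\{i+1,j\}$ by $\{i,j+1\}$. A \emph{socket} for a vertex label of degree $k$ is a vertex of degree $k$, whose faces are called \emph{guards} and numbered $1,\dots,k$. A socket for a face label is a face, whose corners are guards numbered $1,2,3$.

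Fix a triangulation $P$ containing the following pairwise vertex-disjoint sites: two \emph{end faces}, seven switches of each type with $3\le i,j\le11$, and one socket with its guards for every non-root label. To obtain $P$, extend each site (a triangle, a wheel, or a pair of wheels sharing a rim edge) to a triangulation with two spare faces, and glue these in a row along the spare faces. Let $Q_t$ consist of $t$ copies of $P$ glued in a row along end faces.

Now take a spiral with output $K$ and at most $t$ vertices. Starting in its root face, stack a tail $v_0,v_{-1},\dots$ of at least six vertices, each $v_i$ in the face $v_{i+1}v_{i+2}v_{i+3}$. The last three have degrees $5,4,3$. The other tail vertices and $v_1,v_2,v_3$ have degree six. Glue an unused end face of $Q_t$ to the face formed by the last three. Write $\rho_t$ for the resulting degree list on the vertices of $Q_t$, which depends only on $t$.

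Call a vertex \emph{ordinary} unless it is a hub, one of $v_{-2},\dots,v_3$, or a vertex of $Q_t$. Choose the tail length so that exactly $t$ vertices are ordinary. Euler's formula, applied before gluing, gives
\[
 \sum_{v\text{ ordinary}}(6-\deg v)=\kappa,\qquad\text{where }\kappa=6+\sum_{\ell\in K}(\ell-1)\le t .
\]
The ordinary degrees lie in $[3,12]$ and have the same sum as $(5^\kappa,6^{t-\kappa})$. Pair them with the entries of this list. Repeatedly lowering a degree above its partner and raising one below its partner would reach the list in at most $7t$ moves. Instead of making each move, throw one switch of the corresponding type. This has the same effect on the degree multiset of the whole triangulation, which becomes
\[
 q_0=\bigl((\ell+5)_{\ell\in K},\ 6^6,\ 5^\kappa,\ 6^{t-\kappa},\ \rho_t\bigr).
\]
This list depends only on $K$ and $t$ and has length $O(t)$. By the choice of $\kappa$ and the bound on $t$, it is admissible whether or not the spiral exists.

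\subsection{The constraints}
Let $q$ arise from $q_0$ by a full round. By Lemma~\ref{lem:round}, a triangulation of $q$ is a triangulation $T$ of $q_0$ together with a bijection from the new positions to its faces. An old and a new position are adjacent exactly when they are incident in $T$.

Let $H$ be the positions of the entries $\ell+5$, and call the next six positions $v_{-2},\dots,v_3$. For a root label $\sigma$, let $X_\sigma$ consist of the corresponding $v_i$. For every other label $\sigma$, reserve a set $X_\sigma$ of $t$ positions, one for each of its sockets in $Q_t$. Likewise reserve a set $G_i$ for the guard faces numbered $i$ and a set $G'_i$ for the guard vertices numbered $i$. For vertices we use their own entries of $\rho_t$, and for faces any distinct new positions. Members of $X_\sigma$ are said to be \emph{labelled} $\sigma$.

Let $Y_{\varphi,x}$ be the union of the sets $X_\sigma$ for which the star $\sigma$ has its centre named $x$ and contains the face label $\varphi$. Let $Z$ be the union of the sets $X_\varphi$ for which $\varphi$ deletes a hub. We impose the following constraints, whose number depends only on the machine.
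\begin{enumerate}
\item[(C1)] $X_\sigma\to X_\varphi\cup G_i$ for each vertex label $\sigma$, each face label $\varphi$ in $\sigma$ and each $i\le\deg\sigma$. For root labels we omit $G_i$.
\item[(C2)] $X_\varphi\to Y_{\varphi,x}\cup G'_i$ for each face label $\varphi$, each name $x\ne*$ on it and each $i\le3$.
\item[(C3)] $H\to Z$, and $Z\to H\cup G'_i$ for each $i\le3$.
\item[(C4)] $\{v_i\}\to\{v_j\}$ whenever $-2\le i<j\le3$ and $j-i\le3$.
\end{enumerate}
In each case the left side is no larger than the right, since every face socket has a guard in $G'_i$ and $|H|\le t\le|Z|$. The list of Proposition~\ref{prop:force} is obtained by applying Lemma~\ref{lem:match}.

Suppose a spiral with output $K$ and at most $t$ vertices exists, and complete it as above. Its hubs, the guards and $v_{-2},\dots,v_3$ take their own positions. Give each vertex or face of the spiral with label $\sigma$ a position from $X_\sigma$. There are enough, since faces with the same label have different corners of any given name other than $*$. Put the unused positions of $X_\sigma$ in sockets for $\sigma$. The remaining vertices and old positions have equal degree multisets, so the assignment can be completed.

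In (C1)--(C3), match the positions in sockets to their own guards, and those in the spiral to the indicated corners and faces there. No partner is used twice, since names on a face are distinct, labels around a non-hub are distinct, and each hub is deleted once. The tail supplies (C4). This proves the first assertion of Proposition~\ref{prop:force}.

\subsection{Recovering the spiral}
Conversely, let $T$ satisfy the constraints. A labelled vertex of degree $k$ is \emph{parked} if it is incident with guard faces of all numbers $1,\dots,k$. A labelled face is parked if its corners are guards of all three numbers. In either case it is incident with guards only. Call the other labelled vertices and faces \emph{real}. A real vertex has the name of the centre of its label, and we give every other vertex the name $*$.

A real vertex or face misses some guard number, and the constraints for that number supply partners that are not guards. A labelled partner is itself real. This gives two facts.
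\begin{enumerate}
\item[(R1)] A real vertex is incident with a real face of each label in its star. Unless it is $v_1$, $v_2$ or $v_3$, these are all its faces.
\item[(R2)] For each name $x\ne*$ in its label, a real face has a real corner named $x$ whose star contains that label.
\end{enumerate}
The vertices $v_1,v_2,v_3$ are real by (C1).

\emph{The real faces form a disk.}
Every side of a real face, except for the sides of the triangle $v_1v_2v_3$, has a real end other than $v_1,v_2,v_3$. Indeed, if the label shows no hub, all three corners are real. If it shows a hub, the two corners given by (R2) do not have root labels. By (R1), both faces on such a side are real. Hence in each of the two disks bounded by $v_1v_2v_3$, either all faces are real or none is.

By (C4), the unlabelled vertices $v_0,v_{-1},v_{-2}$ lie in one disk. The faces on $v_0v_{-1}$ are not real by (R2). So the real faces fill the other disk, and adding a root face closes it to a triangulation $S$. In $S$ the vertices $v_1,v_2,v_3$ have degrees at most $3,4,5$, again by (C4). Thus they too meet exactly the faces listed in their stars. It follows that the name of every real corner of a real face appears in the label of that face.

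\emph{The faces carry the displayed names.}
This follows from (R2) when the label shows no hub. Suppose it shows $x,y,*$. The face has corners named $x$ and $y$, and its third corner has a name $z\in\{*,x,y\}$. Let $v$ be the corner named $x$ given by (R2). Its star has exactly one other face with a hub, showing $x,y',*$ with $y'\ne y$. The corners of that face have names $x,y',z'$ with $z'\in\{*,x,y'\}$.

List the names of the corners other than $v$ over all faces at $v$. Every name occurs an even number of times, since each neighbour lies on two faces. The same is true of the list displayed by the star of $v$. The two lists differ only by replacing $*,*$ with $z,z'$, so $z=z'$. In particular $z\ne y$. The same argument at the corner named $y$ gives $z\ne x$. Hence $z=*$.

The neighbours of each real vertex now have exactly the distinct names in its star, and its faces put them in the displayed cyclic order. Copy the marks from the face labels to $S$, and give the root face its usual marks. They agree on shared sides and corners, because every edge has a real end. The vertices that are not real become pairwise nonadjacent hubs.

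\emph{The output is $K$.}
By (C3), the hub corner of a real face in $Z$ belongs to $H$. Such a face has no guard corner, so the matching in (C3) gives distinct faces distinct hubs. Lemma~\ref{lem:spiral} shows that $S$ is the spiral of a successful run. Every hub of a spiral is deleted, so all its hubs belong to $H$. Conversely, by $H\to Z$ each member of $H$ is a corner of a labelled face. That face is not parked, so the corner is a hub of $S$. Hubs have the same degrees in $S$ and $T$. The run therefore has output $K$, which proves Proposition~\ref{prop:force}.\qed

\subsection{Completing the reduction}
\begin{proof}[Proof of Theorem~\ref{th:complete}, part 1]
We may assume that the language contains a nonempty word, and treat the empty word separately. Take the sweeping machine of Lemma~\ref{lem:sweep}. If $x$ is accepted, some run with output $K(x)$ has a spiral on $O(m^2)$ vertices. Otherwise no run has this output. Apply Proposition~\ref{prop:force} to $K(x)$ and $t=Cm^2$ for a large constant $C$.
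\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Write formulas with delimiters and binary variable names. For the quadratic bound it suffices to recognize satisfiable formulas in $O(L^2)$ nondeterministic steps on one tape. Guess a truth value at every variable occurrence and check the clauses in one pass. Copy the annotated formula to a second track, and shift the copy one cell at a time, $L$ times in all. After each shift, one pass checks that equal names standing exactly above each other have equal values. Every pair of occurrences is aligned at some shift, so the guesses pass exactly when they form a satisfying assignment.

The stacked version follows from Lemmas~\ref{lem:bins} and~\ref{lem:numbers}. Graphicness and $3$-connectivity were shown in Section~\ref{sec:matchings}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
With $n\le L^{2+o(1)}$ and $\varepsilon<1/2$, an algorithm as in part~1 would decide satisfiability in time $2^{L^{1-2\varepsilon+o(1)}}$.

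For part~2 we use the theorem of Dell and van Melkebeek~\cite{dvm}. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, there is no $\delta>0$ for which $3$-SAT on $v$ variables reduces in polynomial time to $O(v^{3-\delta})$-bit instances of any language. Without repeated clauses, such a formula has $L=O(v^3\log v)$. A list of sum above $6n$ can be rejected at once. Any other list has $O(\sqrt n)$ distinct values and is described by $O(\sqrt n\log n)$ bits. If $n=O(L^{2-\varepsilon})$ with $\varepsilon<1$, this is $O(v^{3-\varepsilon})$.
\end{proof}

\section{Recognition on one tape}\label{sec:converse}
The search in~\cite[Appendix~D]{zt} reads one face at a time and keeps a boundary of size $O(\sqrt n)$. We use similar boundary data, but split the faces recursively so that most boundaries are short.

A \emph{patch} is a finite family of triangles (triples of distinct vertices) in which every pair of vertices lies in at most two triangles. The pairs that occur are its edges, and each is red or blue. An edge is \emph{open} if it lies in just one triangle, and a vertex is \emph{active} if it lies on an open edge. Triangles sharing an edge belong to the same \emph{component}. The \emph{record} of a patch lists the following data.
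\begin{enumerate}
\item The numbers of triangles and of components.
\item The active vertices with their red degrees, and the edges between them with their colours and numbers of triangles.
\item The partition of the open edges by components.
\item The red degrees of the inactive vertices, as pairs of a value and its multiplicity.
\end{enumerate}
Suppose the common vertices of two patches are active in both. Together they form a patch exactly when each common edge is open in both and has the same colour in both. The two records determine whether this holds, and they determine the record of the union. Sorting and a graph search compute it in time $s(\log s)^{O(1)}$ on a random-access machine, where $s$ is the total bit length.

\begin{proof}[Proof of Theorem~\ref{th:complete}, part 2]
\emph{The machine.}
Keep a stack of records on the tape, with its top at the right. If the top record describes a single triangle, erase it. Otherwise guess two records, check that their union has the top record, and put them in its place. Accept when the stack is empty. Gurevich and Shelah~\cite{gs} showed that time $s(\log s)^{O(1)}$ on a random-access machine can be simulated in nondeterministic time $s(\log s)^{O(1)}$ on a multitape Turing machine. With the usual quadratic simulation on one tape, a split therefore costs $s^2(\log s)^{O(1)}$ steps. Here $s$ is the length of the three records involved, since the rest of the stack is never visited.

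Lists with $n<4$ or sum above $6n-12$ are decided directly. For any other list $d$, start with the record showing $2n-4$ triangles, one component, no active vertex and red degrees $d$. It has $O(\sqrt n\log n)$ bits.

\emph{An accepting run gives a realization.}
By induction from the single triangles, every record in the run belongs to a patch. At each union we first give the inactive vertices fresh names. The initial record thus describes a connected patch with $n$ vertices, $2n-4$ triangles and every edge in two triangles. We conclude as in~\cite[Lemma~D.1]{zt}. Glue the triangles, and split each vertex into one copy per cycle of its link. If this adds $h$ vertices, we obtain a connected closed surface of Euler characteristic $2+h$. So $h=0$, the surface is a sphere, and the red edges form a simple planar realization of $d$.

\emph{A realization gives a short run.}
Colour a planar realization red and complete it by blue edges to a triangulation on the same vertices. Every set $F$ of its faces is a patch. A vertex of $F$ is active exactly when it also lies on a face outside $F$. Hence any partition of $F$ into two sets is a legal split. Let $F$ have $f$ faces and $b$ active vertices. Its record has $O((b+\sqrt f)\log n)$ bits, since at most $3b$ edges join active vertices and its red degrees sum to at most $6f$.

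By Lipton and Tarjan~\cite{lt}, the nodes of a weighted planar graph of order $N$ can be partitioned into $A,B,C$ with $|C|=O(\sqrt N)$, no edge between $A$ and $B$, and at most two thirds of the weight in each of $A$ and $B$. Apply this to the vertex--face incidence graph of $F$. Let $F_1$ be the faces in $A\cup C$ and $F_2$ those in $B$, omitting the split if one part is empty. Apart from $O(\sqrt f)$ exceptions, the vertices of $F_1$ lie in $A$ and those of $F_2$ in $B$. If $b_A,b_B$ count the active vertices of $F$ in $A$ and $B$, the parts have $b_1\le b_A+O(\sqrt f)$ and $b_2\le b_B+O(\sqrt f)$ active vertices. Thus
\[
 b_1^2+b_2^2\le\tfrac65(b_A^2+b_B^2)+O(f).
\]

As in recursive planar divisions~\cite{kms}, we alternate the weights. At even depths give equal weights to the faces. Then both parts have at most $3f/4$ faces once $f$ exceeds a constant, and $b_A^2+b_B^2\le b^2$. At odd depths give equal weights to the active vertices, so that $b_A^2+b_B^2\le\frac59b^2$. Patches of bounded size are split arbitrarily, at total cost $n(\log n)^{O(1)}$.

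The depth is $O(\log n)$. The sum $\Sigma_i$ of $b^2$ over depth $i$ satisfies $\Sigma_0=0$, $\Sigma_1=O(n)$ and $\Sigma_{i+2}\le\frac45\Sigma_i+O(n)$. Hence $\Sigma_i=O(n)$ for all $i$. The squared record lengths sum to $O(n\log^3n)$, and the run takes $n(\log n)^{O(1)}$ steps.

Finally, pad the initial record to a length $m=\sqrt n(\log n)^{O(1)}$ so large that erasing the padding and making this run take at most $m^2/\log_2m$ steps. Let the machine reject after that many steps, using a binary counter carried along with its head. The counter costs $O(\log m)$ per step, so the accepted language belongs to $\NT$.
\end{proof}

\section{The remaining logarithmic factors}
Theorem~\ref{th:complete} determines the power of $n$ in the exponent in terms of one-tape simulation. Its first part loses only a constant factor in length, but its second loses a power of $\log n$. Neither this theorem nor SH decides whether the bound $2^{O(\sqrt n)}$ can be improved by a slowly growing factor in the exponent. Our stacked reduction also falls short of quadratic length, by the factor $2^{O(\sqrt{\log L})}$.

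\paragraph{Open problem.}
Does part~2 of Theorem~\ref{th:complete} hold with words of length $O(\sqrt n)$? Can the stacked lists of Theorem~\ref{th:hard} have length $O(L^2)$?

\appendix
\section{Stacked realizations}\label{app:stacked}
An instance of \emph{triple partition} consists of $3k$ items and $k$ targets $B_0,\dots,B_{k-1}$. All are nonnegative integers, and the items and the targets have the same total $W$. The task is to divide the items into triples with the target sums. Equal targets give \textsc{3-Partition}.

\subsection{Bins of linear size}
The bins below resemble those of~\cite[Section~4.1]{zt}. The size of an item is now stored in one degree, so no individual edge has to be prescribed.

\begin{lemma}\label{lem:bins}
From an instance of triple partition one can compute, in time polynomial in $k+W$, an admissible list of length $O(k+W)$. It has a stacked realization if the instance is solvable and no planar realization otherwise.
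\end{lemma}
\begin{proof}
Take the stacked triangulation on $0,\dots,7k-1$ in which numbers differing by at most three are adjacent. Let $N_c$ be the residue class of $c$ modulo seven. The vertex $7i+3$ is the \emph{root} of bin $i$. It forms a face with $7i+a$ and $7i+b$ for each $(a,b)\in\{(0,1),(2,5),(4,6)\}$.

Given a solution, assign the three items of bin $i$ to these faces. For an item $x$, stack an \emph{item vertex} in its face. Then stack a chain of $4x+1$ vertices, each adjacent to the root, the item vertex and its predecessor, starting from $7i+a$. The last one is a \emph{cap} of degree three, and the others have degree four. The item vertex has degree $4x+4$ and the root has degree $4B_i+12$. The vertices $7i+a$ and $7i+b$ gain two neighbours and one, respectively. These degrees define an admissible list $q$ of length $13k+4W$ that does not depend on the solution.

Let $I$ be the item positions. Divide the set $Y$ of caps into $Y_1,Y_2,Y_3$ of size $k$, and the other chain positions into $C_1,\dots,C_4$ of size $W$. Impose
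\begin{gather*}
 N_3\to N_c\ \ (c\ne3),\qquad I\to N_0\cup N_2\cup N_4,\qquad I\to N_1\cup N_5\cup N_6,\qquad Y\to I,\\
 C_1\to C_4\cup Y,\qquad\text{and}\qquad Y_j\to N_3,\quad C_{j+1}\to C_j\quad(j=1,2,3).
\end{gather*}
The stacked triangulation above satisfies these constraints when each chain is assigned cyclically to $C_1,\dots,C_4$, beginning next to its cap. By Lemma~\ref{lem:match}, it remains to derive a solution from any triangulation $T$ of $q$ that satisfies them.

The chain constraints give an injection from $C=\bigcup C_j$ to $C\cup Y$ along edges. Suppose it has a cycle. This cycle has length at least four, and all its vertices have degree four. If each of them has one further edge on each side, the edges on one side share an end and $T$ is a bipyramid. Otherwise three consecutive cycle vertices form a face. Their other neighbours form a triangle, and the six vertices span an octahedron. One corner of that triangle is on the cycle and has degree four, so the octahedron is all of $T$. In neither case does $T$ have a cap of degree three.

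Thus $C\cup Y$ splits into paths starting at the caps. Each cap is matched to a root and to its own item vertex, and each root receives three caps. The neighbours of a cubic vertex form a triangle, so the next vertex of the path is adjacent to the same root and item vertex. Deleting the cap makes that vertex cubic. By induction the whole path is adjacent to both.

Suppose the path of an item $x$ has $\lambda$ vertices in $C$. The item vertex is also adjacent to the cap, the root and two further vertices of the initial triangulation, so $\lambda\le4x$. Both sides sum to $4W$, giving equality. A root has six neighbours in the classes $N_c$, three caps and three item vertices. Its three items therefore sum to at most $B_i$. The totals again force equality.
\end{proof}

\subsection{Small numbers from formulas}
We combine Bene\v{s} routing~\cite{benes} with Behrend's sphere argument~\cite{behrend}, which was used for number problems in~\cite{abhs,bdw}. The pairs of items below follow the actual and dummy items of Garey and Johnson~\cite{gj}.

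\begin{lemma}\label{lem:numbers}
A CNF formula of bit length $L$ reduces in polynomial time to an instance of triple partition with $k+W\le L^2\,2^{O(\sqrt{\log L})}$.
\end{lemma}
\begin{proof}
\emph{A flow problem.}
The standard local replacements~\cite{schaefer} give an equivalent instance of positive $1$-in-$3$ satisfiability with $O(L)$ clauses. For each clause create a source of net outflow one and a sink of net inflow one. Number the occurrences of each variable cyclically. For occurrence $i$, create nodes $s_i,t_i$ of net inflow zero and an arc $s_it_i$ of capacity two. Add arcs of capacity one from $t_i$ to $s_{i+1}$, from the source of its clause to $s_i$, and from $t_i$ to the sink of its clause.

We ask for a flow in which every arc is empty or full. Conservation forces all arcs of one variable to make the same choice, so such flows correspond to solutions. There are $O(L)$ nodes, each meeting three arcs.

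\emph{Addresses.}
Choose the least $h\ge2$ such that, with $r=h^2$, there are at most $2^{r-2}$ nodes. Then $h=O(\sqrt{\log L})$ and $2^r\le L\,2^{O(h)}$. Regard an $r$-bit \emph{address} as a vector of $h$ digits in base $2^h$. Number the nodes from zero, and give the three arc ends at node $i$ the addresses $4i,4i+1,4i+2$. Extend the map from tail addresses to head addresses to a permutation. By Bene\v{s}'s theorem, it is a product of $2r-1$ permutations, each of which alters only one fixed bit position. Such a factorization can be found in polynomial time.

Subdivide each arc into $2r$ arcs of the same capacity, one for each \emph{stage}, and give them the successive addresses along this product. The new nodes have net inflow zero. An arc is determined by its stage and address. At every node, the incident addresses agree outside one digit position, its \emph{free position}.

The \emph{tag} of an arc records its stage, the squared Euclidean norm of its address, the free positions of its two ends, and its digits in these positions. There are $2^{O(h)}$ tags, and we number them from one.

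\emph{Items and targets.}
An arc with address $a$, tag $\tau$ and capacity $c$ supplies the two vector items
\[
 (a,\tau,\tau^2,\tau^3,0)\qquad\text{and}\qquad(a,\tau,\tau^2,\tau^3,c).
\]
Each node of degree two supplies a zero item. The target of a node is the sum of $(a,\tau,\tau^2,\tau^3)$ over its arcs, followed by its required net inflow plus its outgoing capacity. There are three items per target, and the totals agree. Given a flow, assign to the head of each arc the item ending in its flow value, and assign the other item to its tail. Together with the zero items, this meets all targets.

Conversely, consider a triple meeting the target of a node. Three power sums determine a multiset of three numbers. So the nonzero items can be paired with the arcs at the node, with equal tags in each pair. Paired addresses have the same norm and the same digit in the free position. Delete this position. The addresses at the node become a single vector $a'$, and the addresses of the items become vectors of norm $\|a'\|$ with mean $a'$. By strict convexity they all equal $a'$. Each item therefore has the stage and address of its partner, and comes from that arc. Thus the two items of every arc go to its two ends, and the last coordinates at the heads define the required flow.

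Encode the vectors as integers in mixed radix, with the radix of each coordinate equal to one more than three times its largest item entry. No carries occur in a sum of three items. All numbers are at most $(3\cdot2^h)^h\,2^{O(h)}=2^{r+O(h)}$, and $k=O(r2^r)$. Hence $k+W\le2^{2r+O(h)}\le L^2\,2^{O(\sqrt{\log L})}$.
\end{proof}

\end{document}
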